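\documentclass[a4paper,12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}

\title[Thresholds of potential triples on lc pairs]{Computing thresholds of potential triples on log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
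We prove that the log canonical threshold of a pseudoeffective $\R$-divisor $D$ on a log canonical pair is computed either by a quasi-monomial valuation or as the limit along a single ray of such valuations. If the variety is of klt type and no lc center lies in $\mathbf B_+(D)$, a quasi-monomial valuation computes it. In every dimension at least three, there are plt pairs and divisors whose threshold is computed by no real valuation.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is algebraically closed of characteristic zero; in the examples it is $\mathbb C$. A \emph{potential triple} $(X,\Delta,D)$ is a projective pair $(X,\Delta)$ together with a pseudoeffective $\R$-Cartier divisor $D$. Its log canonical threshold compares the log discrepancy with the asymptotic order of $D$:
$$
\lct_\sigma(X,\Delta,D)=\inf_\nu\frac{A_{X,\Delta}(\nu)}{\sigma_\nu(D)}.
$$
Here $\nu$ runs over the real valuations with $A_{X,\Delta}(\nu)<\infty$ and $\sigma_\nu(D)>0$. Such a valuation \emph{computes} the threshold if it attains the infimum.

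Choi, Jang, Kim and Lee \cite[Theorem 1.1]{CJKL} showed that a quasi-monomial valuation computes the threshold when the triple is potentially klt (pklt) and $D$ is a $\Q$-divisor. Kim and Lee \cite{KL} extended this to tuples of divisors. Both proofs rest on Xu's solution \cite{Xu} of the weak conjecture of Jonsson and Musta\c{t}\u{a} \cite{JM} for log canonical thresholds. The strong conjecture, for all jumping numbers, is proved in the recent preprint \cite{BGM}.

All of these results concern klt pairs, where a bound on the log discrepancy confines a valuation to a compact set. On a log canonical (lc) pair, a minimizing sequence can escape in the direction of an lc place. We show that one direction of escape always suffices. A \emph{ray toward $S$} is a family $(\omega_t)_{t\ge0}$ of monomial valuations with weights $(t,\alpha_1,\dots,\alpha_r)$ along a simple normal crossing (snc) divisor $S+E_1+\dots+E_r$ over $X$, where the $\alpha_i>0$ are fixed.

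\begin{theorem}\label{thm:1}
Let $(X,\Delta,D)$ be a potential triple such that $(X,\Delta)$ is lc and $\lambda:=\lct_\sigma(X,\Delta,D)<\infty$. Then at least one of the following holds.
\begin{enumerate}
\item A quasi-monomial valuation computes $\lambda$.
\item There is a ray $(\omega_t)$ toward an lc place of $(X,\Delta)$ such that $A_{X,\Delta}(\omega_t)=1$ for all $t$ and $\lim_{t\to\infty}\sigma_{\omega_t}(D)=1/\lambda$.
\end{enumerate}
Moreover, $\lambda=0$ if and only if $\sigma_S(D)>0$ for some lc place $S$.
\end{theorem}

The limit of a ray is a monomial valuation with values in the lexicographically ordered group $\R^2$. In this sense, valuations of rank at most two compute every threshold. For a klt pair only (1) can occur, which recovers \cite[Theorem 1.1]{CJKL} with no pklt or rationality assumption on $D$. Our second result gives the same conclusion for a large class of non-klt pairs.

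\begin{theorem}\label{thm:2}
In the setting of Theorem \ref{thm:1}, assume that no lc center of $(X,\Delta)$ lies in the augmented base locus $\mathbf B_+(D)$. Assume also that $X$ is of klt type at the generic point of each lc center; this is automatic if $(X,\Delta)$ is dlt or $X$ is klt. Then a quasi-monomial valuation computes $\lct_\sigma(X,\Delta,D)$.
\end{theorem}

The proof uses a property of complete linear series that fails for graded sequences of ideals (Remark \ref{rem:graded}). The next theorem shows that case (2) of Theorem \ref{thm:1} cannot be omitted, and that $\mathbf B_+$ cannot be replaced by $\mathbf B_-$ in Theorem \ref{thm:2}.

\begin{theorem}\label{thm:3}
For every $n\ge3$ there is a potential triple $(X,\Delta,D)$ of dimension $n$, with $(X,\Delta)$ log smooth and plt and $0<\lct_\sigma(X,\Delta,D)<\infty$, whose threshold is computed by no real valuation. For $n\ge4$ one can take $D$ big and Cartier. On an lc surface pair, a finite threshold is always computed by a divisor.
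\end{theorem}

We do not know whether the klt type assumption in Theorem \ref{thm:2} is needed, or whether there is a threefold example with $D$ a $\Q$-divisor.

As an application, we extend the perturbation result \cite[Proposition 4.1]{CJKL}, and its use in the anticanonical minimal model program, to lc pairs. Put $a(E):=A_{X,\Delta}(E)-\sigma_E(D)$. The triple is \emph{potentially lc (plc)} if $a(E)\ge0$ for all prime divisors $E$ over $X$, and pklt if $\inf_E a(E)>0$.

\begin{corollary}\label{cor}
Let $(X,\Delta,D)$ be plc. Then $\lct_\sigma(X,\Delta,D)>1$ if and only if
$$\inf\{a(E)\mid A_{X,\Delta}(E)>0\}>0.$$
If this holds for $D=-(K_X+\Delta)$ and $X$ is $\Q$-factorial and klt, then we can run a $-(K_X+\Delta)$-MMP.
\end{corollary}

Let us outline the proofs. For Theorem \ref{thm:1}, we restrict linear series to the open strata of a dlt model. These are klt, so compactness is available, and inversion of adjunction relates them to $X$. For Theorem \ref{thm:2}, we prove that $\sigma_{\omega_t}(D)$ is eventually constant along a ray. We differentiate sections, in the spirit of \cite{EKL}, and use a vanishing theorem to descend the result to the singular variety $X$. The fourfold in Theorem \ref{thm:3} is a projective bundle over an abelian surface, as in the examples of Cutkosky and Nakayama \cite[Chapter IV]{Nak}. The threefold comes from a Calabi--Yau variety of Oguiso \cite{Ogu}. There $D$ is an eigenvector of a pseudoautomorphism, a device used by Lesieutre \cite{Les}. The final estimate adapts the observation of Kawaguchi and Silverman \cite{KS} that iterates are uniformly Lipschitz where a non-Archimedean Green function is locally constant.

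Section \ref{sec:pre} collects background, Section \ref{sec:ray} studies asymptotic orders along rays, and Section \ref{sec:proofs} contains the proofs of the results above.

\section{Preliminaries}\label{sec:pre}

For a Cartier divisor $L$, let $\mf b(L)$ be the base ideal of $|L|$. We regard sections of $L$ as rational functions $h$ with $\dv(h)+L\ge0$. All resolutions are projective.

\subsection{Pairs and strata}\label{sub:pairs}
In a \emph{pair} $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an effective $\Q$-divisor, and $K_X+\Delta$ is $\Q$-Cartier. An \emph{lc place} is a prime divisor over $X$ with log discrepancy zero, and its image is an \emph{lc center}. We say that $X$ is \emph{of klt type at} a point if some pair $(X,\Delta_0)$ is klt there. A projective variety with a dlt boundary is of klt type everywhere \cite[Proposition 2.43]{KM}.

Every projective lc pair has a projective crepant dlt modification \cite[Theorem 1.34]{Kol}. The \emph{strata} of a dlt pair $(X,\Delta)$ are $X$ and the lc centers. Each stratum $W$ is normal, and $(X,\Delta)$ is snc at its generic point. Adjunction gives a dlt pair $(W,\Delta_W)$ whose lc centers are the strata properly contained in $W$ \cite[Theorems 4.16 and 4.19]{Kol}. This pair is klt on $W^\circ:=W\setminus\lfloor\Delta_W\rfloor$.

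We use inversion of adjunction \cite{Kaw}: if $S$ is a normal prime divisor with coefficient one in a pair $(X,S+B)$, then this pair is lc near $S$ exactly when $(S,\mathrm{Diff}_S B)$ is lc.

\subsection{Valuations and asymptotic order}
We follow \cite{JM} for the space $\Val_X$, quasi-monomial valuations and log discrepancies. If $Y$ is smooth and projective, then $\{A_Y\le C\}\subseteq\Val_Y$ is compact. Indeed, $\nu(\mf a)\le C/\lct(\mf a)$ on this set for each nonzero ideal $\mf a$. So its closure in the compact space of semivaluations consists of valuations, and $A_Y$ is lower semicontinuous on $\Val_Y$.

For a big $\Q$-Cartier divisor $L$, put $\sigma_\nu(L):=\inf\{\nu(B)\mid 0\le B\sim_\Q L\}$. For pseudoeffective $D$, let $\sigma_\nu(D)$ be the supremum of $\sigma_\nu(L)$ over those $L$ with $L-D$ ample. The function $\sigma_\nu$ depends only on the numerical class and is invariant under birational pullback. It is homogeneous, subadditive and lower semicontinuous, and it vanishes on nef classes; see \cite[Chapter III]{Nak} and \cite[Section 2]{CJKL}.

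\subsection{Rays}\label{sub:rays}
Let $\pi\colon Y\to X$ be a resolution and $S+E_1+\dots+E_r$ an snc divisor on $Y$, with $r\ge1$. Let $\eta$ be a generic point of $S\cap E_1\cap\dots\cap E_r$, and fix $\alpha\in\R^r_{>0}$. Let $\omega_t$ be the monomial valuation at $\eta$ with weights $(t,\alpha)$, and let $w$ be the monomial valuation on $S$ with weights $\alpha$. Complete local equations $z,z_1,\dots,z_r$ of these divisors to \'etale coordinates at $\eta$, and put $\partial:=\partial/\partial z$. Taylor expansion in $z$ gives
\begin{equation}\label{eq:taylor}
\omega_t(h)=\min_{i\ge0}\bigl\{ti+w\bigl((\partial^ih)|_S\bigr)\bigr\}\qquad(h\in\OO_{Y,\eta}).
\end{equation}
In particular, $\omega_t(h)$ increases to $w(h|_S)\in[0,\infty]$. For a pseudoeffective class $L$ on $Y$ or on $X$, we define
$$\tau(L):=\lim_{t\to\infty}\sigma_{\omega_t}(L)\in[0,\infty].$$
The function $\tau$ is homogeneous and subadditive, and it vanishes on nef classes. Every effective divisor $B$ on $Y$ satisfies $w(B|_S)\ge\tau(B)$.

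\subsection{Multiplier ideals and thresholds}
Let $Y$ be smooth and projective of dimension $n$, let $H$ be very ample, and let $c>0$. For a nonzero graded sequence $\mf a_\bullet$ we use the following two facts \cite[Chapters 9 and 11]{Laz}. We also use their versions for effective $\Q$-divisors.
\begin{enumerate}
\item[(M1)] For every valuation $\nu$,
$$c\,\nu(\mf a_\bullet)-A_Y(\nu)\le\nu(\mc J(\mf a_\bullet^c))\le c\,\nu(\mf a_\bullet).$$
The first inequality is strict for divisorial $\nu$. The second follows from subadditivity.
\item[(M2)] Suppose that $\mf a_m\otimes\OO_Y(mL)$ is globally generated for sufficiently divisible $m$, and that $P$ is Cartier with $P-cL-K_Y-(n+1)H$ nef. Then $\mc J(\mf a_\bullet^c)\otimes\OO_Y(P)$ is globally generated.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.1]{Xu}, \cite[Proposition 3.6]{CJKL}}]\label{thm:xu}
Let $\mf a_\bullet$ be a nonzero graded sequence of ideals on a klt pair $(X,\Delta)$. Then
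$$\lct(X,\Delta,\mf a_\bullet):=\inf_\nu\frac{A_{X,\Delta}(\nu)}{\nu(\mf a_\bullet)}=\sup_m\, m\lct(X,\Delta,\mf a_m).$$
If this number is finite, a quasi-monomial valuation attains the infimum.
\end{theorem}

\section{Asymptotic orders along rays}\label{sec:ray}

\subsection{Uniform approximation}
We begin with a standard consequence of (M1) and (M2).

\begin{lemma}\label{lem:approx}
Let $X$ be normal and projective. There are an ample Cartier divisor $G$ and an ideal $\mf j$, trivial on the smooth locus, with the following property. If $D$ is pseudoeffective and $L$ is Cartier with $L-D-G$ ample, then
$$\nu(\mf b(L))\le\sigma_\nu(D)+\nu(\mf j)\qquad\text{for all }\nu\in\Val_X.$$
\end{lemma}

\begin{proof}
Let $g\colon Y\to X$ be a resolution obtained by blowing up an ideal $\mf j$ that is trivial on the smooth locus, and write $\mf j\OO_Y=\OO_Y(-F)$. After replacing $\mf j$ by a power, we can choose $G$ so that $g^*G-F-K_Y-(n+1)H$ is nef. The divisor $M:=L-G$ is big, and $\sigma_\nu(M)\le\sigma_\nu(D)$. By (M2), the sheaf $\mc J(\|g^*M\|)\otimes\OO_Y(g^*L-F)$ is globally generated. Now apply (M1).
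\end{proof}

An \emph{approximating sequence} for $D$ is a sequence of Cartier divisors $L_m$ such that the classes $L_m-mD-G$ are ample and bounded in $N^1(X)_\R$. Such a sequence exists by rounding, and it satisfies
\begin{equation}\label{eq:approx}
\nu(\mf b(L_m))\le m\sigma_\nu(D)+\nu(\mf j).
\end{equation}

\subsection{Leading coefficients of sections}
The rest of this section proves the following statement.

\begin{proposition}\label{prop:const}
Let $D$ be an $\R$-Cartier divisor on a normal projective variety $X$, and let $(\omega_t)$ be a ray toward $S$. Suppose that $Z:=\pi(S)\not\subseteq\mathbf B_+(D)$, and that $X$ is of klt type at the generic point $\zeta$ of $Z$. Then $\sigma_{\omega_t}(D)=\tau(D)$ for $t\gg0$.
\end{proposition}

Let $\gamma$ be the restriction of $w$ to $K(Z)$. If $\gamma$ is trivial, then $\omega_t$ is centered at $\zeta$ for $t>0$, and $\sigma_{\omega_t}(D)=0$. So we assume that $\gamma$ is nontrivial.

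Choose effective very ample divisors $P_i$ that span $N^1(X)_\R$ and avoid $\pi(\eta)$, and put $\Lambda:=\sum\Z P_i$. Every rational class near $D$ contains an effective $\Q$-divisor avoiding $\zeta$. Hence the convex function $\tau$ is finite near $D$ in $N^1(X)_\R$. It therefore has a supporting linear form $\ell$ at $D$: we have $\ell\le\tau$ on the pseudoeffective cone and $\ell(D)=\tau(D)$. In particular,
\begin{equation}\label{eq:ell}
\gamma(h|_Z)\ge\ell(M)\qquad\text{for all }M\in\Lambda,\ h\in H^0(X,M).
\end{equation}
The key point is that, up to a constant, this bound also holds for the leading coefficients of sections vanishing along $Z$.

\begin{lemma}\label{lem:jets}
Let $\mc I\subseteq\OO_X$ be a nonzero ideal and $\kappa\colon\mc I_\zeta\to K(Z)$ an $\OO_{X,\zeta}$-linear map. There is a constant $C$ such that
$$\gamma(\kappa(h))\ge\ell(M)-C\qquad\text{for all }M\in\Lambda,\ h\in H^0(X,\mc I\otimes\OO_X(M)).$$
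\end{lemma}

\begin{proof}
The choices in Steps 1--3 do not depend on $M$ or $h$.

\smallskip
\noindent\textbf{Step 1.} We apply the usual tie-breaking. Let $(X,\Delta_0)$ be klt at $\zeta$. Take a log resolution $g\colon V\to X$ of $(X,\Delta_0,\mc I_Z)$ that carries an effective exceptional divisor $F$ with $-F$ $g$-ample. Write
$$K_V+\Xi_0=g^*(K_X+\Delta_0),\qquad \mc I_Z\OO_V=\OO_V(-N).$$
For $0<\varepsilon\ll1$, perturb the coefficients of $N+\varepsilon F$ along the components of $N$ slightly and generically. This gives an effective $\Q$-divisor $N'$ with $-N'$ $g$-ample. Let $b>0$ be the least number for which $\Xi_0+bN'$ has coefficient one along a divisor $T$ whose image contains $Z$. Then $T$ is unique and is a component of $N$, so $g(T)=Z$.

Write $\Xi_0+bN'=T+\Xi$. The divisor $-(K_V+T+\Xi)$ is $g$-ample, and the negative part of $\Xi$ is exceptional. The components of $\Xi|_T$ that dominate $Z$ have coefficients less than one.

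\smallskip
\noindent\textbf{Step 2.} We find an effective divisor $G$ on $V$, not containing $T$, with the following property. For all $M$ and $h$ as in the statement, there is
\begin{equation}\label{eq:hprime}
h'\in H^0(V,g^*M+G)\quad\text{with}\quad h'|_T=\kappa(h).
\end{equation}

Put $\mathbb K:=K(T)$. Let $y\in V_{\mathbb K}$ be the $\mathbb K$-point given by the generic point of $T$, and let $x\in X_{\mathbb K}$ be its image. By flatness, $\kappa$ extends to an $\OO_x$-linear map $\mc I\OO_x\to\mathbb K$. This map kills $\mf m_x\mc I$. By Artin--Rees, it kills $\mc I\OO_x\cap\mf m_x^i$ for $i\gg0$.

The variety $X_{\mathbb K}$ is normal, so $\OO_x$ is analytically irreducible. Zariski's subspace theorem for the birational local inclusion $\OO_x\subseteq\OO_y$ then gives $\OO_x\cap\mf m_y^j\subseteq\mf m_x^i$ for $j\gg0$. Thus $\kappa$ is the restriction of a $\mathbb K$-linear form on $\OO_y/\mf m_y^j$. In \'etale coordinates at the generic point of $T$, this means that
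$$\kappa(h)=\Bigl(\sum_{|I|<j}a_I\,\partial^Ih\Bigr)\Big|_T$$
for fixed $a_I\in\OO_{V,T}$.

Let $h'$ be the sum in parentheses. The poles of $h$ lie in the fixed divisor $g^*\sum P_i$. A fixed differential operator lowers the order along each prime divisor by a bounded amount, and it creates new poles only along a fixed divisor. None of these divisors contains $T$, so $G$ exists.

\smallskip
\noindent\textbf{Step 3.} Fix an integer $q$ so large that $-(K_V+T+\Xi+G/q)$ is $g$-ample and $(T,\Theta)$ is sub-klt over $\zeta$, where $\Theta:=(\Xi+G/q)|_T$. Let $Z'\to Z$ be a resolution. Let $T'\to T$ be a log resolution of $(T,\Theta)$ that admits a morphism $\rho\colon T'\to Z'$. We claim that some effective divisor $R$ on $Z'$ satisfies
\begin{equation}\label{eq:relative}
A_{T,\Theta}(u)+u(R)\ge A_{Z'}(u|_{K(Z)})
\end{equation}
for all divisorial valuations $u$ of $K(T)$.

Let $\Theta'$ be the crepant pullback of $\Theta$, and let $\Sigma$ be the reduced sum of its components dominating $Z'$. Put $d:=\dim T-\dim Z$. The map
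$$\rho^*\omega_{Z'}\otimes\Omega^d_{T'}(\log\Sigma)\to\omega_{T'}(\Sigma)$$
is surjective over a dense open subset of $Z'$. So its image contains $\omega_{T'}(\Sigma-\rho^*R_1)$ for some $R_1\ge0$. Logarithmic forms pull back to logarithmic forms. Comparing orders of vanishing along $u$, we get $A_{T',\Sigma}(u)+u(R_1)\ge A_{Z'}(u|_{K(Z)})$. Since $\Theta'\le\Sigma+\rho^*R_2$ for some $R_2\ge0$, the claim follows.

We enlarge $R$ so that $\rho^*R$ is at least the vertical part of $G|_{T'}$. Fix a very ample divisor $H'$ on $Z'$. As $Z'\to Z$ is birational, there is a divisor $R'\ge R$ such that
$$Q:=-R'-R/q-K_{Z'}-(\dim Z+1)H'$$
is ample over $Z$.

\smallskip
\noindent\textbf{Step 4.} Now take $M$ and $h$ with $\kappa(h)\ne0$. Choose $M'\in\Lambda$ such that
\begin{equation}\label{eq:ample}
g^*(M'-M/q)-(K_V+T+\Xi+G/q)\quad\text{and}\quad (M'-M/q)|_{Z'}+Q
\end{equation}
are ample. By rounding, we can do this with $M'-M/q$ in a fixed bounded subset of $N^1(X)_\R$. With $h'$ as in \eqref{eq:hprime}, put
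$$B:=\dv(h')+g^*M+G\ge0,\qquad B_Z:=\dv(\kappa(h))+M|_{Z'}.$$
Then $B$ does not contain $T$, and $B|_{T'}=\rho^*B_Z+G|_{T'}$. Hence $B_Z+R\ge0$.

By (M2), the sheaf $\mc J\bigl((B_Z+R)/q\bigr)\otimes\OO_{Z'}(M'-R')$ is globally generated. Choose a section $h_0$ of it with $\gamma(h_0)$ minimal. Divisors in $\Lambda$ avoid the center of $\gamma$, so (M1) gives
\begin{equation}\label{eq:h0}
\gamma(h_0)\le\tfrac1q\gamma(\kappa(h))+\tfrac1q\gamma(R)+\gamma(R').
\end{equation}
Furthermore, every divisorial valuation $u$ of $K(T)$ satisfies
\begin{equation}\label{eq:integrable}
u(\dv(h_0)+M')+A_{T,\Theta}(u)>\tfrac1q u(B_Z).
\end{equation}
If $u|_{K(Z)}$ is nontrivial, it is divisorial, and this follows from (M1) and \eqref{eq:relative}. Otherwise it holds because $(T,\Theta)$ is sub-klt over $\zeta$.

Let $e\colon V_1\to V$ be a log resolution of $(V,T+\Xi+B/q)$, and let $T_1$ be the strict transform of $T$. Write
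$$K_{V_1}+T_1+\Xi_1=e^*(K_V+T+\Xi+B/q),\qquad L:=e^*g^*M'-\lfloor\Xi_1\rfloor.$$
By \eqref{eq:integrable}, $h_0$ is a section of $L|_{T_1}$. By \eqref{eq:ample}, the divisor $L-T_1-K_{V_1}-\{\Xi_1\}$ is nef and big. Kawamata--Viehweg vanishing gives $H^1(V_1,L-T_1)=0$, so $h_0$ extends to a section $h_1$ of $L$.

The negative part of $\Xi_1$ is exceptional over $X$. Therefore $h_1\in H^0(X,M')$ and $h_1|_Z=h_0$. Now \eqref{eq:ell} gives $\ell(M')\le\gamma(h_0)$. Since $\ell(M')-\ell(M)/q$ is bounded, the lemma follows from \eqref{eq:h0}.
\end{proof}

\subsection{Stabilization}

\begin{proof}[Proof of Proposition \ref{prop:const}]
Choose an effective ample divisor $G$ on $Y$, avoiding $\eta$, for which Lemma \ref{lem:approx} holds on $Y$. We require $G$ to contain the poles of $\partial$ and the components of the $\pi^*P_i$ with large multiplicity. Then $\partial$ maps $H^0(Y,\pi^*M+iG)$ into $H^0(Y,\pi^*M+(i+1)G)$ for all $M\in\Lambda$ and $i\ge0$.

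We first claim that there is a constant $C$ with
\begin{equation}\label{eq:claim}
w(h|_S)\ge\ell(M)-C\qquad\text{for all }M\in\Lambda,\ h\in H^0(Y,\pi^*M+3G).
\end{equation}
Choose $P\in\Lambda$ and an effective divisor $P'=\dv(f)+P$ with $\pi^*P'\ge3G$. Then $\mc I:=\pi_*\OO_Y(3G-\pi^*P')$ is an ideal, and $fh$ is a section of $\mc I\otimes\OO_X(M+P)$. The $\OO_{X,\zeta}$-linear map $\mc I_\zeta\to K(S)$, $s\mapsto(s/f)|_S$, has as image a finite-dimensional $K(Z)$-vector space. Applying Lemma \ref{lem:jets} to its coordinates in a basis proves \eqref{eq:claim}.

Choose $M_m\in\Lambda$ with $M_m-mD$ ample and bounded, and put $L_m:=\pi^*M_m+2G$. By Lemma \ref{lem:approx},
\begin{equation}\label{eq:onY}
\omega_t(\mf b(L_m+iG))\le\sigma_{\omega_t}(m\pi^*D+iG)\qquad(i\ge0).
\end{equation}
Take $i=1$ and let $t\to\infty$. Together with \eqref{eq:claim}, this gives
$$\tau(m\pi^*D+G)\ge\ell(M_m)-C\ge m\tau(D)-C_1,$$
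where $C_1>0$ is independent of $m$. The function $s\mapsto\tau(\pi^*D+sG)$ is convex, so
$$\tau(\pi^*D+sG)\ge\tau(D)-C_1s\qquad\text{for all }s\ge0.$$

Fix $a>0$ such that $m\pi^*D+aG-L_m$ is ample for all $m$. For $h\in H^0(Y,L_m)$ and $i\ge0$, we obtain
$$w\bigl((\partial^ih)|_S\bigr)\ge\tau(L_m+iG)\ge\tau\bigl(m\pi^*D+(a+i)G\bigr)\ge m\tau(D)-C_1(a+i).$$
If $t\ge C_1$, then \eqref{eq:taylor} yields $\omega_t(h)\ge m\tau(D)-C_1a$. By \eqref{eq:onY} with $i=0$, we get $m\sigma_{\omega_t}(D)\ge m\tau(D)-C_1a$. Dividing by $m$ and letting $m\to\infty$ finishes the proof.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Computing the threshold}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We may assume that $(X,\Delta)$ is dlt. If $\sigma_S(D)>0$ for an lc place $S$, then $\lambda=0$ and $\ord_S$ computes it. Assume from now on that $\sigma_S(D)=0$ for all lc places $S$.

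\smallskip
\noindent\textbf{Step 1.} We restrict to the strata. Let $(L_m)$ be an approximating sequence for $D$. The variety $X$ is smooth at the generic point of each stratum. So \eqref{eq:approx}, applied to the lc places, shows that no stratum lies in the base locus of $|L_m|$.

Choose $\Q$-Cartier divisors $D_j\to D$ with $D_j-D_{j+1}$ ample. Let $\mf a_{j,\bullet}$ be the graded sequence of base ideals of the multiples of $D_j$. For a stratum $W$ and $w\in\Val_W$, put $\phi_j(w):=w(\mf a_{j,\bullet}\OO_W)$. For $m\gg j$ the divisor $D_j-L_m/m$ is ample, and hence
\begin{equation}\label{eq:phij}
\phi_j(w)\le\tfrac1m\,w(\mf b(L_m)\OO_W)<\infty.
\end{equation}
The functions $\phi_j$ increase with $j$. Let $\phi$ be their limit. For $W=X$ we have $\phi(w)=\sigma_w(D)$.

\smallskip
\noindent\textbf{Step 2.} We show that $\phi$ attains a finite maximum on
$$\mc V_W:=\{w\in\Val_{W^\circ}\mid A_{W,\Delta_W}(w)\le1\}.$$
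Let $W'\to W$ be a log resolution. Since the pair is klt on $W^\circ$, the function $A_{W'}$ is bounded on $\mc V_W$. Being centered on $W^\circ$ is the closed condition $w(\mc I_{W\setminus W^\circ})=0$. Thus $\mc V_W$ is compact.

For continuity we use the stabilization argument of Hacon and Lehmann, as in \cite[Lemma 3.11 and Proposition 3.13]{CJKL}. Fix $k\geq1$. The ideals $\mc J((\mf a_{j,\bullet}\OO_{W'})^k)$ decrease with $j$. By (M2), they are all globally generated after twisting by one line bundle. So they stabilize to a nonzero ideal $\mc J_k$, and (M1) gives
$$0\le\phi(w)-\tfrac1k w(\mc J_k)\le\tfrac1kA_{W'}(w).$$
Hence $\phi$ is a uniform limit of continuous functions on $\mc V_W$. Put $\mu:=\max_W\max_{\mc V_W}\phi$.

\smallskip
\noindent\textbf{Step 3.} We prove that
\begin{equation}\label{eq:mu}
\sigma_\nu(D)\le\mu A_{X,\Delta}(\nu)\qquad\text{whenever }A_{X,\Delta}(\nu)<\infty.
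\end{equation}
Fix $j$ and a rational number $c>0$ with $c\mu<1$. On each klt pair $(W^\circ,\Delta_W)$, the threshold of $\mf a_{j,\bullet}\OO_W$ exceeds $c$. Take $m$ large and divisible, and let $B\in|mD_j|$ be general. By Theorem \ref{thm:xu} and Bertini's theorem, $B$ contains no stratum, and $(W,\Delta_W+\frac cmB|_W)$ is klt on $W^\circ$ for every $W$.

The complement of $W^\circ$ is a union of strata of codimension one in $W$. By induction on $\dim W$ and inversion of adjunction, all these pairs are lc. The case $W=X$ gives $c\,\sigma_\nu(D_j)\le A_{X,\Delta}(\nu)$, and \eqref{eq:mu} follows. Since $\lambda<\infty$, we conclude that $\mu>0$ and $\lambda\ge1/\mu>0$.

\smallskip
\noindent\textbf{Step 4.} Choose $W$ and $w_0\in\mc V_W$ with $\phi(w_0)=\mu$. As in the last step of the proof of \cite[Theorem 1.1]{CJKL}, consider the valuation ideals $\mf a_\bullet(w_0)$ on $W^\circ$. Their threshold is at most one. Theorem \ref{thm:xu} provides a quasi-monomial $w\in\mc V_W$ with $w(\mf a_\bullet(w_0))=1$. Then $w\ge w_0$ on ideals \cite[Lemma 2.4]{JM}. By maximality, $\phi(w)=\mu$ and $A_{W,\Delta_W}(w)=1$. If $W=X$, then $w$ computes $\lambda=1/\mu$.

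Suppose that $W\ne X$. Write a log smooth model of $W$ on which $w$ is monomial as the blowup of an ideal, chosen so that its cosupport contains the image of the boundary. Take a log resolution $Y_0\to X$ of $(X,\Delta)$ and of the preimage of this ideal in $\OO_X$, which is an isomorphism at the generic point of $W$. The strict transform $W_0$ of $W$ is a stratum of the resulting snc divisor. By \cite[Lemma 3.6]{JM}, $w$ is monomial on $W_0$, with weights $\alpha_i>0$, along the traces of components $E_1,\dots,E_r$ that do not contain $W_0$.

Let $Y$ be the blowup of $Y_0$ along $W_0$, and let $S$ be the preimage of $W_0$. Then $S$ is an lc place. The pullbacks of the $E_i$ and the weights $\alpha$ define a ray $(\omega_t)$ toward $S$, whose valuation on $S$ restricts to $w$ on $W$. By adjunction,
$$A_{X,\Delta}(\omega_t)=\sum\alpha_iA_{X,\Delta}(E_i)=A_{W,\Delta_W}(w)=1.$$
For $m\gg j$, the inequalities \eqref{eq:phij} and \eqref{eq:approx} give
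$$\phi_j(w)\le\tfrac1m\lim_{t\to\infty}\omega_t(\mf b(L_m))\le\tau(D)+\tfrac1m w(\mf j\OO_W),$$
and $\mf j\OO_W\ne0$. Letting $m\to\infty$ and then $j\to\infty$, we get $\mu\le\tau(D)$. By \eqref{eq:mu}, it follows that $\tau(D)=\mu=1/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
In case (2) of Theorem \ref{thm:1}, the image of $S$ in $X$ is an lc center. By Proposition \ref{prop:const}, the valuation $\omega_t$ computes the threshold for $t\gg0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $\lambda:=\lct_\sigma(X,\Delta,D)$. If $\lambda>1$, then $a(E)\ge(1-1/\lambda)A_{X,\Delta}(E)$. The positive log discrepancies are bounded away from zero, so the infimum is positive.

Suppose that $\lambda\le1$. Since the triple is plc, Theorem \ref{thm:1} gives $\lambda>0$. We treat case (2); case (1) is the same with $t$ omitted. Let $\nu_{t,\beta}$ be the monomial valuation with weights $(t,\beta)$, and put
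$$\psi(\beta):=\sum\beta_iA_{X,\Delta}(E_i)-\lim_{t\to\infty}\sigma_{\nu_{t,\beta}}(D)\qquad(\beta\in\R^r_{>0}).$$
The asymptotic order is concave in the weights. So $\psi$ is finite, homogeneous and convex, hence locally Lipschitz, and $\psi(\alpha)\le0$.

We now use Diophantine approximation as in \cite[Proposition 4.1]{CJKL}. Given $\varepsilon>0$, choose an integral vector $\beta$ so close to a positive integral multiple of $\alpha$ that $\psi(\beta)<\varepsilon$. For a large integer $t$, the valuation $\nu_{t,\beta}$ is a positive integral multiple of some $\ord_E$ with $A_{X,\Delta}(E)>0$ and $a(E)<\varepsilon$. This proves the equivalence.

For the last assertion, fix a rational number $c$ with $1<c<\lambda$. Then $K_X+\Delta+cD=(c-1)D$. For small rational $\delta>0$, a given $D$-negative extremal ray is negative for the adjoint divisor of the pklt triple $(X,(1-\delta)\Delta,(1-\delta)cD)$. Such a ray can be contracted, and a small contraction has a flip \cite[Theorems 1.2--1.4]{CJL}. The contraction is birational because $D$ is pseudoeffective, and the resulting variety $X'$ is $\Q$-factorial and klt.

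Let $\Delta'$ and $D'$ be the pushforwards. On a common resolution we have $p^*D=p'^*D'+F$ with $F\ge0$ exceptional over $X'$. Both $A_{X,\Delta}(E)$ and $\sigma_E(D)$ drop by $\ord_E F$. Since $c>1$, the triple $(X',\Delta',cD')$ is again plc, and the process can be repeated.
\end{proof}

\subsection{Thresholds that are not attained}

\begin{lemma}\label{lem:ex}
Let $Y$ be smooth and projective. Let $S,T$ be smooth prime divisors meeting transversally along an irreducible subvariety $\Gamma$, and let $\omega_t$ have weights $(t,1)$ along $(S,T)$. Suppose that $D$ is pseudoeffective, $\sigma_S(D)=0$, and $\sigma_{\omega_t}(D)$ is not eventually constant. Then for small rational $\varepsilon>0$, the threshold $\lct_\sigma(Y,S+(1-\varepsilon)T,D)$ is positive and finite, and no valuation computes it.
\end{lemma}

\begin{proof}
Theorem \ref{thm:1} for $(Y,S)$ shows that $\tau:=\tau(D)$ is finite. By assumption, $\sigma_{\omega_t}(D)<\tau$ for all $t\ge0$. Let $(L_m)$ be an approximating sequence. By \eqref{eq:approx}, there is $B_m\in|L_m|$ not containing $S$ with $b_m:=\ord_\Gamma(B_m|_S)\le m\tau$. Note that $\ord_TB_m\le b_m$. We claim that
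$$\bigl(Y,\ S+T+\tfrac cm(B_m-b_mT)\bigr)$$
is lc for some $0<c\le1/\tau$ independent of $m$.

Effective $\Q$-divisors with bounded classes have bounded multiplicities, and so do their restrictions to a fixed smooth divisor that they do not contain. Hence, by inversion of adjunction, the pairs
$$\bigl(S,\ \Gamma+\tfrac cm(B_m|_S-b_m\Gamma)\bigr)\quad\text{and}\quad\bigl(Y,\ T+\tfrac cm(B_m-\ord_T(B_m)T)\bigr)$$
are lc for a uniform $c$. The first gives the claim near $S$, and the second gives it away from $S$.

Letting $m\to\infty$ in the claim, we obtain
$$\sigma_\nu(D)\le\tau\,\nu(T)+c^{-1}A_{Y,S+T}(\nu).$$
Let $\varepsilon<c\tau$ and $\Delta:=S+(1-\varepsilon)T$. Since $A_{Y,\Delta}(\nu)=A_{Y,S+T}(\nu)+\varepsilon\nu(T)$, we get $\varepsilon\sigma_\nu(D)\le\tau A_{Y,\Delta}(\nu)$. The ray then shows that the threshold is $\varepsilon/\tau$. A computing valuation must have $A_{Y,S+T}(\nu)=0$, so it is a multiple of $\ord_S$ or of some $\omega_t$. None of these computes the threshold.
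\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
On a surface, let $N$ be the negative part of the Zariski decomposition of $D$ on a resolution. Then $\sigma_\nu(D)=\nu(N)$, so a divisor on a log resolution computes the threshold.

For the examples, it suffices to verify the hypotheses of Lemma \ref{lem:ex} in dimensions four and three. They are preserved on passing to $Y\times\PP^k$ and $D\boxtimes\OO(1)$.

\smallskip
\noindent\textbf{Step 1.} \emph{The fourfold.} Let $B=E\times E$ for an elliptic curve $E$. Let $F_1,F_2$ be fibers of the two projections, and let $F_3$ be the diagonal. Put
$$[a,b,c]:=aF_1+cF_2+b(F_3-F_1-F_2).$$
This class has self-intersection $2(ac-b^2)$. For $c>0$, it is ample if $ac>b^2$ and not effective if $ac<b^2$.

Set $N_0:=[0,1,1]$, $N_1:=[1,1,1]$ and $N_2:=[0,0,1]$. Let $Y:=\PP_B(\bigoplus_i\OO_B(N_i))$, with homogeneous fiber coordinates $z_0,z_1,z_2$, and let $D$ be the tautological divisor. Then
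$$H^0(Y,mD)=\bigoplus_u H^0\bigl(B,\,m[u_1,1-u_2,1]\bigr)\,z^{mu},$$
where $u=(u_0,u_1,u_2)$ runs over the points of $\frac1m\Z^3_{\ge0}$ with $\sum u_i=1$. The summand vanishes unless $(u_1,u_2)$ lies in
$$\Pi:=\{(1-u_2)^2\le u_1\le1-u_2\},$$
and the class is ample in the interior of $\Pi$. So $D$ is big. For $S:=\{z_1=0\}$ and $T:=\{z_2=0\}$, we find
$$\sigma_S(D)=\min_\Pi u_1=0,\qquad \sigma_{\omega_t}(D)=\min_\Pi\,(tu_1+u_2)=1-\frac1{4t}\quad(t\ge\tfrac12).$$

\smallskip
\noindent\textbf{Step 2.} \emph{An eigendivisor on a threefold.} Let $X\subseteq\PP^3\times\PP^3$ be a general complete intersection of bidegrees $(1,1),(1,1),(2,2)$. By \cite[Section 6]{Ogu}, it is a smooth Calabi--Yau threefold with Picard group $\Z H_1\oplus\Z H_2$. The two projections have degree two. Their covering involutions $\iota_1,\iota_2$ are isomorphisms in codimension one, and $\iota_i^*H_i=H_i$, $\iota_i^*H_j=6H_i-H_j$ for $j\ne i$.

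Thus $f:=\iota_1\iota_2$ acts on $N^1(X)_\R$ with eigenvalues $\theta^{\pm1}$, where $\theta=17+12\sqrt2$. Decompose $H:=H_1+H_2=D+D'$ so that
$$(f^k)^*H=\theta^kD+\theta^{-k}D'\qquad(k\in\Z).$$
Letting $k\to\pm\infty$ shows that $D$ and $D'$ are pseudoeffective. Put $\mf a_k:=\mf b((f^k)^*H)$. We claim that
\begin{equation}\label{eq:green}
0\le\theta^k\sigma_\nu(D)+\theta^{-k}\sigma_\nu(D')-\nu(\mf a_k)\le CA_X(\nu)
\end{equation}
for all $k$ and all quasi-monomial $\nu$, with a fixed constant $C$.

Resolve $f^k$ by morphisms $g_1,g_2$ with $g_2=f^kg_1$. They have the same exceptional divisors. For a divisor $L$, the divisor $F(L):=g_1^*(f^k)^*L-g_2^*L$ is exceptional and linear in $L$, and $\nu(F(H))=\nu(\mf a_k)$. Adding an effective exceptional divisor $F$ to a pullback increases $\sigma_\nu$ by $\nu(F)$. We apply this to the positive and negative parts of $F(L)$. For pseudoeffective $L$, it gives
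$$\sigma_\nu((f^k)^*L)=\sigma_{\nu'}(L)+\nu(F(L)),\qquad\nu':=f^k_*\nu.$$
So the middle term of \eqref{eq:green} equals $\sigma_{\nu'}(D)+\sigma_{\nu'}(D')$. This is at most $CA_X(\nu')$, since both thresholds are positive by Theorem \ref{thm:1}. Finally, $A_X(\nu')=A_X(\nu)$ because $K_X\sim0$.

\smallskip
\noindent\textbf{Step 3.} \emph{A fixed curve.} We find an irreducible curve $Z\subseteq X$ with two properties: both involutions are regular at its general point and fix that point, and the trace of $df$ is nonconstant on $Z$.

Consider first the special complete intersection given in affine coordinates by
$$x_1=y_1,\qquad x_2=y_2,\qquad x_2=x_3^2+y_3^2+x_1x_3y_3.$$
The fiber of either projection over the origin has length two and is supported at the origin. So the projections of the universal complete intersection are finite and flat of degree two near this point, and the involutions are regular there.

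On the special member, $(s,u,v):=(x_1,x_3,y_3)$ are coordinates. The involutions are $v\mapsto-v-su$ and $u\mapsto-u-sv$. Near the origin, their fixed divisors meet transversally along $\{u=v=0\}$, where $\operatorname{tr}(df)=s^2-1$. Therefore the common fixed locus in the universal family is, near this point, smooth of relative dimension one over the space of equations. The relative differential of the trace is nonzero on a nonempty open subset of it. Smooth morphisms are open, so a general $X$ contains the required curve.

\smallskip
\noindent\textbf{Step 4.} \emph{The ray.} Blow up points until the strict transform of $Z$, still denoted by $Z$, is smooth. Let $p\in Z$ be a pole of $\operatorname{tr}(df)$. Blow up $p$ once more, and call the result $X_1$ and the last exceptional divisor $T$. Choose coordinates $(x,y,z)$ on $X_1$ at the point $p=Z\cap T$ with $Z=\{x=y=0\}$ and $T=\{z=0\}$.

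Let $Y$ be the blowup of $X_1$ along $Z$, with exceptional divisor $S$. Then $S$ and the pullback of $T$ are as in Lemma \ref{lem:ex}, and $\omega_t$ has weights $(t,t,1)$ in $(x,y,z)$. Each $f^k$ is regular at the generic point of $Z$, so $\ord_S(\mf a_k)=0$. Letting $k\to\pm\infty$ in \eqref{eq:green} gives $\sigma_S(D)=\sigma_S(D')=0$. By Theorem \ref{thm:1} for $(Y,S)$, both $\tau(D)$ and $\tau(D')$ are finite.

Suppose that $\sigma_{\omega_N}(D)=\tau(D)$ for some $N\ge1$. For $k\ge0$, put
$$b_k:=\ord_p(\mf a_k\OO_Z)=\lim_{t\to\infty}\omega_t(\mf a_k).$$
By \eqref{eq:green}, we have $b_k\le\theta^k\tau(D)+\tau(D')$ and $\omega_N(\mf a_k)\ge\theta^k\tau(D)-CA_X(\omega_N)$. Hence
\begin{equation}\label{eq:cauchy}
\omega_N(\mf a_k)\ge b_k-C'
\end{equation}
with $C'$ independent of $k$.

Let $(\xi_i)$ be a basis of $H^0(X,H)$ with $\xi_0$ nonvanishing at the image of $p$, and put $u_i:=\xi_i/\xi_0$. Let $s_i\in\OO_{X_1,p}$ be local expressions for the sections $(f^k)^*\xi_i$. They generate $\mf a_k\OO_{X_1,p}$, and $s_i/s_0=u_i\circ f^k$. On $Z$ this quotient equals $u_i|_Z$, which is regular at $p$. Thus $\ord_p(s_0|_Z)=b_k$.

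For $\partial\in\{\partial_x,\partial_y,\partial_z\}$, the bound \eqref{eq:cauchy} gives $\ord_p((\partial s_i)|_Z)\ge b_k-C'-N$. By the quotient rule,
$$\ord_p\bigl(\partial(u_i\circ f^k)|_Z\bigr)\ge-C'-N\qquad\text{for all }k\ge0.$$
By the chain rule, the matrix of these derivatives is $J\Phi^k$. Here $J=(\partial u_i)|_Z$ has rank three, and $\Phi\in\mathrm{GL}_3(K(Z))$ is the matrix of $df$. So the powers $\Phi^k$ have poles of bounded order at $p$. The eigenvalues of $\Phi$ are then integral over $\OO_{Z,p}$, which is impossible because the trace has a pole.

Hence $\sigma_{\omega_t}(D)$ is not eventually constant, and Lemma \ref{lem:ex} applies to the pullback of $D$ to $Y$.
\end{proof}

\begin{remark}\label{rem:graded}
Let $\mf c_m$ be the ideal on $\mathbb A^2$ generated by the monomials with exponents in $m\Pi$. The graded sequence $\mf c_\bullet$ is cosupported at the origin, so it is trivial at the generic point of $S=\{z_1=0\}$. Nevertheless, $\omega_t(\mf c_\bullet)=1-1/(4t)$ for $t\ge1/2$. Thus Proposition \ref{prop:const} has no analogue for arbitrary graded sequences.
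\end{remark}

\begin{thebibliography}{CJKL}

\bibitem[BGM+]{BGM} S. Bao, Q. Guan, Z. Mi, X. Sun, Z. Yuan and X. Zhou, \emph{Zhou valuations, asymptotic jumping numbers and quasi-monomiality}, arXiv:2612.49227.

\bibitem[CJKL]{CJKL} S. Choi, S. Jang, D. Kim and D.-W. Lee, \emph{A valuative approach to the anticanonical minimal model program}, arXiv:2506.13637.

\bibitem[CJL]{CJL} S. Choi, S. Jang and D.-W. Lee, \emph{Admissible extremal rays and the anticanonical minimal model program}, arXiv:2611.04145.

\bibitem[EKL]{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995).

\bibitem[JM]{JM} M. Jonsson and M. Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012).

\bibitem[KS]{KS} S. Kawaguchi and J. H. Silverman, \emph{Nonarchimedean Green functions and dynamics on projective space}, Math. Z. \textbf{262} (2009).

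\bibitem[Kaw]{Kaw} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007).

\bibitem[KL]{KL} D. Kim and D.-W. Lee, \emph{Coupled pklt tuples and varieties of pklt type}, arXiv:2609.11107.

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Les]{Les} J. Lesieutre, \emph{The diminished base locus is not always closed}, Compos. Math. \textbf{150} (2014).

\bibitem[Nak]{Nak} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[Ogu]{Ogu} K. Oguiso, \emph{Automorphism groups of Calabi--Yau manifolds of Picard number two}, J. Algebraic Geom. \textbf{23} (2014).

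\bibitem[Xu]{Xu} C. Xu, \emph{A minimizing valuation is quasi-monomial}, Ann. of Math. \textbf{191} (2020).

\end{thebibliography}

\end{document}
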